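\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\Hc}{\mathcal H}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\NPC}{\operatorname{NPC}}
\newcommand{\Mix}{\operatorname{Mix}}
\newcommand{\Flat}{\operatorname{Flat}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\wS}{\widetilde\Sigma}
\newcommand{\wU}{\widetilde U}
\newcommand{\wV}{\widetilde V}

\title{Geometric compactification of the space of nonpositively curved metrics on a surface.}
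\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

{\bf Résumé:~} Nous compactifions l'espace des classes d'homothétie de toutes les métriques localement $\CAT(0)$ sur une surface fermée. Le bord est formé d'espaces obtenus en recollant des arbres réels et des surfaces à courbure négative ou nulle. Le spectre marqué des longueurs détermine chacun de ces espaces. Nous décrivons aussi l'adhérence de toute famille algébrique de $k$-différentielles stable par homothéties.

\medskip
{\bf Abstract:~} We compactify the space of homothety classes of all locally $\CAT(0)$ metrics on a closed surface of genus at least two, with no assumption on regularity, singularities or holonomy. The boundary consists of the $\CAT(0)$ spaces obtained by gluing $\RR$-trees dual to measured laminations and completed universal covers of nonpositively curved punctured surfaces. The translation lengths embed this compactification, endowed with the equivariant Gromov topology, in a projective space. In particular, marked length spectrum rigidity holds for arbitrary locally $\CAT(0)$ closed surfaces of genus at least two. We also determine the closure of the flat metrics coming from $k$-differentials, for every $k\geqslant1$, and of each of their strata.\footnote{Keywords: $\CAT(0)$ surface, mixed structure, tree-graded space, marked length spectrum, geodesic current, $k$-differential, compactification.}

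\section{Introduction.}

The purpose of this article is to describe all the ways in which nonpositively curved metrics on a surface can degenerate. Let $\Sigma$ be a closed, connected, oriented surface of genus at least $2$, with universal cover $\wS$ and covering group $\Gamma$. Hyperbolic metrics on $\Sigma$ degenerate to measured laminations \cite{FLP}. This can be seen through geodesic currents \cite{Bon}, or through the convergence of the universal covers to $\RR$-trees \cite{Bes,Pau}. For the flat metrics of quadratic differentials, Duchin, Leininger and Rafi \cite{DLR} showed that the limiting currents are {\it mixed}: flat on a subsurface and laminar elsewhere. Morzadec \cite{Mor} then obtained the geometric version of this compactification, in which the universal covers converge to $\CAT(0)$ tree-graded spaces, and he announced the case of finite holonomy as work in progress. At the level of currents, cubic and quartic differentials were treated by Ouyang and Tamburelli \cite{OT1,OT2}, together with some finite-dimensional families of negatively curved metrics (see also \cite{Ouy}). Burger, Iozzi, Parreau and Pozzetti \cite{BIPP1} decomposed an arbitrary current into laminar parts and parts of positive systole, and tree-graded spaces are associated with such decompositions in \cite{BIPP2,DM}. These last results do not say which currents are limits of nonpositively curved metrics.

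\medskip
Let $\NPC(\Sigma)$ be the set of isotopy classes of locally $\CAT(0)$ length distances inducing the topology of $\Sigma$. By Reshetnyak's theory, they are given by the {\it subharmonic metrics}, that is, the conformal metrics $e^u|dz|$ with $u$ subharmonic. Their curvature is an arbitrary nonpositive measure of the right total mass.

A {\it metric part} is a pair $(W,\rho)$, taken up to isotopy, of the following kind. The set $W$ is a union of components of the complement of a multicurve of $\Sigma$, with $W=\emptyset$ and $W=\Sigma$ allowed. Each component of $W$ carries a complex structure whose ends are punctures, and $\rho$ is a subharmonic metric of finite area and finite diameter on it. Let $\lambda$ be a measured lamination disjoint from $W$. It may be zero, and the boundary curves of $W$ may be leaves of it. Shrink $W$ slightly, so that adjacent components are separated by annuli. We attach a space to each lift $\wU\subset\wS$ of a component $U$ of $W$, and to each lift $\wV$ of a component $V$ of $\Sigma-W$.

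\medskip\noindent
$\bullet$~ The {\it surface piece} $X_{\wU}$ is the completion of $(\wU,\rho)$. It has one added point, called a {\it cusp point}, for each boundary line of $\wU$.

\medskip\noindent
$\bullet$~ If $V$ is an annulus, the {\it tree piece} $X_{\wV}$ is an interval whose length is the weight of the core of $V$ in $\lambda$. Its endpoints correspond to the two boundary lines of $\wV$.

\medskip\noindent
$\bullet$~ Otherwise, take the $\RR$-tree dual to the nonperipheral part of $\lambda$ in $V$ (a point if this part is zero). The stabilizer of a boundary line of $\wV$ has a unique fixed point in this tree. Attach there an interval whose length is the weight in $\lambda$ of that boundary curve. The result is the {\it tree piece} $X_{\wV}$, and the free end of the interval corresponds to the boundary line.

\begin{defi}\label{def}
Assume that $W\neq\emptyset$ or $\lambda\neq0$. The mixed structure $X(W,\rho,\lambda)$ is the completion of the length space obtained by gluing these pieces at the points corresponding to the same boundary line, endowed with its isometric action of $\Gamma$.
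\end{defi}

The gluing is tree-graded in the sense of \cite{DS}, and we will see that it is $\CAT(0)$. Let $\Mix(\Sigma)$ be the set of equivariant isometry classes of mixed structures, with the equivariant Gromov topology. It contains $\NPC(\Sigma)$, which is the case $W=\Sigma$. The letter $\PP$ denotes the quotient by homotheties, and $\ell_X(\gamma)=\inf_x d(x,\gamma x)$. Our main results are the three following theorems.

\begin{theo}\label{A}
The space $\PP\Mix(\Sigma)$ is compact and metrizable, it contains $\PP\NPC(\Sigma)$ as a dense open subset, and the mapping class group acts on it by homeomorphisms. The smooth negatively curved metrics are dense in it, and so are the flat cone metrics with finite holonomy.
\end{theo}

\begin{theo}\label{B}
The map $X\mapsto\ell_X$ is a homeomorphism from $\Mix(\Sigma)$ onto its image in $\RR^\Gamma$, and it induces an embedding of $\PP\Mix(\Sigma)$ in $(\RR_{\geqslant0}^\Gamma-\{0\})/\RR_{>0}$. In particular, two locally $\CAT(0)$ metrics on $\Sigma$ with the same marked length spectrum differ by an isometry isotopic to the identity.
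\end{theo}

The last assertion was known for Riemannian metrics \cite{Ota,Cro,CFF}, for metrics with finitely many cone points in various settings \cite{HP,DLR,BL,Con}, and for doubles of Sinai billiard tables \cite{FL}. Every length metric has a Liouville current by \cite{MT}, but we know of no earlier rigidity theorem for general $\CAT(0)$, or even $\CAT(-1)$, surfaces.

Now let $k\geqslant1$. Let $\Hc$ be a nonempty algebraic (that is, constructible) set of nonzero holomorphic $k$-differentials on Riemann surfaces of the genus of $\Sigma$, invariant under $\mathbb C^*$. For example, $\Hc$ may be a component of a stratum. Let $\Flat(\Hc)\subset\NPC(\Sigma)$ consist of the metrics $|q|^{1/k}$, $q\in\Hc$, with all markings. Let $\overline\Hc$ be the closure of $\Hc$ in the vector bundle with fibres $H^0(Z,\omega_Z^k)$ over the Deligne-Mumford compactification. An element $(Z,q)$ of finite area of this bundle, together with a pinching map $\Sigma\to Z$, defines a metric part: $W$ is the union of the components of $Z-\{\text{nodes}\}$ on which $q\not\equiv0$, and $\rho=|q|^{1/k}$.

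\begin{theo}\label{C}
The closure of $\Flat(\Hc)$ in $\Mix(\Sigma)$ is the set of mixed structures $X(W,\rho,\lambda)$ such that $(W,\rho)$ is defined by an element of finite area of $\overline\Hc$. There is no condition on $\lambda$. If $\Hc$ is the set of all nonzero $k$-differentials, the only condition is that $\rho=|q|^{1/k}$ for a holomorphic $k$-differential $q$ on $W$.
\end{theo}

For the set of all quadratic differentials, these theorems give back the main results of \cite{Mor}, up to completing the spaces. For $k=3,4$, they upgrade the convergence of currents in \cite{OT1,OT2} to a convergence of metric spaces. For strata, $\overline\Hc$ can be read from \cite{BCGGM1,BCGGM2}. We do not determine the homeomorphism type of $\PP\Mix(\Sigma)$.

\medskip
Section \ref{back} contains the background. Section \ref{unif} gives estimates which are uniform over all negatively curved metrics. In Section \ref{ultra}, we find a mixed structure in every ultralimit. The plan of that section (ultralimits, cut points, Skora's theorem) comes from \cite{Mor}. However, \cite{Mor} relies on the fact that curvature comes in multiples of $\pi$, and we use instead subharmonic functions and the Crofton formula. In Section \ref{constr}, we show that every mixed structure is a limit. Section \ref{rigid} proves rigidity, by adapting Otal's comparison of angles \cite{Ota}. The three theorems are deduced in Section \ref{final}.

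\section{Notation and background.}\label{back}

We refer to \cite{BH} for $\CAT(0)$ and hyperbolic spaces. We write $\wS_\rho$ for the universal cover of $(\Sigma,\rho)$ and $\ell_\rho$ for its length function. For a sequence $(\rho_n)$, we write $\wS_n$, $d_n$, $\ell_n$, and so on. Length functions converge pointwise.

\subsection{Subharmonic metrics.}

The curvature measure of $e^u|dz|$ is $-\Delta u$. A point is {\it singular} if it is an atom of this measure, and {\it regular} otherwise. There are countably many singular points.

\begin{theo}[Reshetnyak, {\cite[\S7]{Res}}; see also \cite{Tro,CHRT,LS}]\label{res}
(1) A subharmonic metric defines a locally $\CAT(0)$ distance inducing the topology of the surface. Every locally $\CAT(0)$ length distance on a closed oriented surface is obtained in this way.

(2) If subharmonic functions $u_n$ converge in $L^1_{loc}(\Omega)$ to a subharmonic function $u$, then on each closed round disc of $\Omega$ the intrinsic distances of $e^{u_n}|dz|$ converge uniformly to that of $e^u|dz|$.
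\end{theo}

We also use the following compactness property \cite[\S3.2]{Hor}. Let $(u_n)$ be a sequence of subharmonic functions on a domain, locally uniformly bounded above. Either it tends to $-\infty$ locally uniformly, or a subsequence converges in $L^1_{loc}$ to a subharmonic function $u$. In the second case, $\limsup\sup_Ku_n\leqslant\sup_Ku$ for every compact set $K$.

\begin{lemm}\label{smooth}
Every subharmonic metric on $\Sigma$ is a limit of smooth negatively curved metrics in its conformal class, and also of metrics $|q|^{1/k}$ with $q$ a holomorphic $k$-differential and $k$ variable. Here the logarithms of the densities converge in $L^1$, and the length functions converge.
\end{lemm}

\dem Write $\rho=e^w\rho_0$ with $\rho_0$ hyperbolic, so that $\Delta w\geqslant-1$. If $P_s$ is the heat semigroup, the smooth functions $w_s=(1-s)P_sw$ satisfy $\Delta w_s>-1$ and tend to $w$ in $L^1$ as $s\to0$. This gives the first approximation.

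For the second, let $\mathbf g$ be the genus and $K_\Sigma$ a canonical divisor. Approximate the measure $(\Delta w+1)/2\pi$ weakly by effective $\mathbb Q$-divisors $E$ of degree $2\mathbf g-2$ whose supports contain $\mathbf g$ points in general position. Let $NE$ be integral. Moving these $\mathbf g$ points moves $N(E-K_\Sigma)$ in an open subset of the Jacobian, so we can make it a torsion point. Then some multiple $kE$ is the divisor of a $k$-differential $q$. By Green's formula, the logarithms of the densities of the metrics $|q|^{1/k}$, suitably scaled, converge in $L^1$.

In both cases, Theorem \ref{res} and cocompactness give $|d_n-d|\leqslant\varepsilon_n(1+d)$ on $\wS$, with $\varepsilon_n\to0$. Hence the length functions converge.\cqfd

Near a puncture, we use coordinates $(t,\varphi)\in[0,\infty[\times\RR/2\pi\ZZ$ with $z=e^{-(t+i\varphi)}$. We write $\rho=e^v|dz/z|$ and $M(t)=\max_\varphi e^{v(t,\varphi)}$. The {\it width} of an annulus is the infimum of the lengths of the arcs joining its two boundary curves.

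\begin{lemm}\label{cusp}
If the area near the puncture is finite and the annuli $\{0\leqslant t\leqslant T\}$ have bounded widths, then $M$ is nonincreasing and integrable.
\end{lemm}

\dem By the mean value inequality for $e^{2v}$, the function $M$ tends to $0$. As $\log M$ is convex, it is nonincreasing and has bounded slope on $[1,\infty[$. So the functions $v(\cdot+j,\cdot)-\log M(j)$, for $j\geqslant2$, are uniformly bounded above on $\{-1<t<2\}$, and have maximum $0$ on $\{t=0\}$. They form a precompact family in $L^1_{loc}$. By Theorem \ref{res}, the width of $\{j\leqslant t\leqslant j+1\}$ is at least $cM(j)$, with $c>0$ independent of $j$. Hence $\sum M(j)<\infty$.\cqfd

Let $(W,\rho)$ be a metric part, with disjoint closed neighbourhoods $\{t\geqslant0\}$ of its punctures. From now on $M$ is the maximum of the above functions over the punctures, and $\eta(T)=\int_T^\infty M$. For a component $U$, let $U^T=U-\{t>T\}$, with preimage $\wU^T$ in $\wU$. A boundary line $p$ of $\wU$ corresponds to a horoball in $\wU$, whose level $\{t=T\}$ is a line $b_p^T$. The part of the horoball beyond $b_p^T$ has diameter at most $2\eta(T)$. Distinct horoballs are a definite distance apart, and the stabilizer $\Gamma_{\wU}$ acts cocompactly on $\wU^T$. So the completion $X_{\wU}$ indeed has one added point for each horoball. We denote this point by $p$ too, and a generator of its stabilizer by $\gamma_p$. Finally, $\Gamma_{\wU}$ acts coboundedly on $X_{\wU}$.

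Collapsing the surface pieces of $X=X(W,\rho,\lambda)$ gives the tree dual to $\lambda$. The distance between two points is the sum of their distance in this tree and of contributions from the surface pieces which do not depend on $\lambda$. Therefore the stable length $\lim_j d(x,\gamma^jx)/j$ equals
\begin{equation}\label{sum}
\ell_{W,\rho}(\gamma)+i(\lambda,\gamma),
\end{equation}
where $\ell_{W,\rho}$ is the stable length for $\lambda=0$. Stable lengths and translation lengths agree in $\CAT(0)$ spaces.

\subsection{Geodesic currents.}

Fix a hyperbolic metric on $\Sigma$, identifying $\wS$ with $\HH^2$. Let $\G$ be the space of unordered pairs of distinct points of $\partial\Gamma$. For a negatively curved metric, we identify an element of $\G$ with the geodesic joining its two points. Two geodesics cross if and only if their endpoints are {\it linked}. We then denote by $\theta(g,h)\in\,]0,\pi[$ the counterclockwise angle from $g$ to $h$.

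A {\it current} is a $\Gamma$-invariant Radon measure on $\G$. The intersection number $i(\mu,\mu')$ is the mass, modulo $\Gamma$, of the linked pairs for $\mu\otimes\mu'$. Fix $\gamma_0\in\Gamma$ representing a filling closed curve. By \cite{Bon}, the form $i$ is continuous and $\{\mu:i(\mu,\gamma_0)\leqslant1\}$ is compact. By \cite{Ota}, the function $i(\mu,\cdot)$ on $\Gamma$ determines $\mu$. So currents converge if and only if these functions converge.

A smooth negatively curved metric $\rho$ has a Liouville current $\mu_\rho$, with $i(\mu_\rho,\cdot)=\ell_\rho$ \cite{Ota}. On the geodesics crossing a given geodesic at arclength $s$ with angle $\theta$, it is given by the Crofton formula
\begin{equation}\label{crof}
d\mu_\rho=\tfrac12\sin\theta\,ds\,d\theta .
\end{equation}
Thus the mass of the geodesics meeting a segment is the length of that segment. Parametrize a linked pair $(g,h)$ by its crossing point, the direction $\varphi\in\RR/\pi\ZZ$ of $g$ there, and $\theta=\theta(g,h)$. Then
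\begin{equation}\label{kin}
d\mu_\rho\,d\mu_\rho=\tfrac14\sin\theta\,dA\,d\varphi\,d\theta,\qquad i(\mu_\rho,\mu_\rho)=\tfrac\pi2\Area(\rho).
\end{equation}

\subsection{Ultralimits and trees.}

In the equivariant Gromov topology \cite{Pau}, a basic neighbourhood of $X$ is given by finitely many points $x_i\in X$, a finite set $F\subset\Gamma$ and $\varepsilon>0$. It consists of the spaces containing points $x_i'$ with $|d(x_i',\gamma x_j')-d(x_i,\gamma x_j)|<\varepsilon$ for all $i,j$ and $\gamma\in F$. Let $\omega$ be a nonprincipal ultrafilter. If $X$ embeds isometrically and equivariantly in an ultralimit $\lim_\omega X_n$, then $X_n$ converges to $X$ along $\omega$.

\begin{theo}[Skora \cite{Sko}]\label{skora}
Let $V$ be a compact orientable surface with $\chi(V)<0$. Consider a minimal action of $\pi_1V$ on an $\RR$-tree which is not a point. If the arc stabilizers are cyclic and the peripheral elements have fixed points, the action is dual to a measured lamination of $V$ without peripheral leaves.
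\end{theo}

\section{Uniform estimates for the action of the covering group.}\label{unif}

In this section, $\rho$ is smooth and negatively curved, and $\ell_\rho(\gamma_0)\leqslant1$. All bounds are independent of $\rho$, and $C$ denotes such a bound. For other values of $\ell_\rho(\gamma_0)$, one rescales. Note that $\mu_\rho(K)$ is bounded for each compact set $K\subset\G$.

A {\it frame} $\I$ is a finite cover of $\partial\Gamma$ by open arcs $I_j$, each with two distinct endpoints. Let $H_j\subset\wS_\rho$ be the closed half-plane with geodesic boundary whose arc at infinity is $\partial\Gamma-I_j$. The {\it polygon} of $\I$ is the convex set $P_\rho(\I)=\bigcap_jH_j$.

\begin{lemm}\label{poly}
(1) The geodesics meeting $P_\rho(\I)$ lie in a compact set $K(\I)\subset\G$ independent of $\rho$. Hence $P_\rho(\I)$ has bounded diameter.

(2) The projection $P_\rho(\I)\to\Sigma$ has bounded multiplicity.

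(3) Given finitely many frames and finitely many linked pairs, there is a frame whose polygon contains their polygons and their crossing points, for every $\rho$.
\end{lemm}

\dem (1) A geodesic with both endpoints in $I_j$ misses $H_j$. The geodesics which are of this type for no $j$ form a compact set $K(\I)$. The diameter is at most $\mu_\rho(K(\I))$.

(2) Any sequence of distinct elements of $\Gamma$ has a subsequence with $\gamma_m\to\xi\in I_j$ and $\gamma_m^{-1}\to\xi'\in I_i$, for some $i,j$. For large $m$ we have $\gamma_m(\partial\Gamma-I_i)\subset I_j$, hence $\gamma_mH_i\cap H_j=\emptyset$. So $\gamma P_\rho(\I)$ misses $P_\rho(\I)$ for all $\gamma$ outside a finite set independent of $\rho$.

(3) Take arcs so short that each of them lies in an arc of every given frame, and contains at most one of the four endpoints of every given pair. Then each half-plane contains the given polygons, and one geodesic of each pair.\cqfd

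\begin{lemm}\label{thin}
If a filled geodesic triangle of $\wS_\rho$ contains no closed ball of radius $r$, some point is within $r$ of its three sides.
\end{lemm}

\dem The closed $r$-neighbourhoods of the three sides cover the triangle. By Sperner's lemma, they have a common point.\cqfd

Fix a linked pair, and let $o\in\HH^2$ and $o_\rho\in\wS_\rho$ be its crossing points. For $a,b\in\HH^2$, let $D_\rho(a,b)$ be the $\mu_\rho$-mass of the hyperbolic geodesics meeting $[a,b]$ (compare \cite{BIPP1}). We have $D_\rho(a,b)\leqslant C(1+d_{\HH^2}(a,b))$. Moreover, $D_\rho$ satisfies the triangle inequality, and it is additive along hyperbolic geodesics up to a bounded error. We identify $\gamma$ with $\gamma o$ or $\gamma o_\rho$. For distinct $a,b\in\Gamma\cup\partial\Gamma$, let $m(a,b)\in\HH^2$ be a point uniformly close to the three sides of the hyperbolic triangle $(o,a,b)$. Let $(a|b)_\rho$ be the Gromov product in $\wS_\rho$ based at $o_\rho$.

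\begin{lemm}\label{coarse}
(1) For $\alpha,\beta\in\Gamma$, we have $|d(\alpha o_\rho,\beta o_\rho)-D_\rho(\alpha o,\beta o)|\leqslant C$.

(2) The orbit $\Gamma o_\rho$ is $C$-dense, and $\wS_\rho$ is $C$-hyperbolic.

(3) We have $|(a|b)_\rho-D_\rho(o,m(a,b))|\leqslant C$.

(4) For each $\gamma\in\Gamma$ there is $C_\gamma$ such that $|d(o_\rho,\gamma^jo_\rho)-j\ell_\rho(\gamma)|\leqslant C_\gamma$ for all $j\geqslant0$.
\end{lemm}

\dem Choose a frame whose polygon contains the base point for every metric, and let $K=K(\I)$. A geodesic outside $\alpha K\cup\beta K$ separates $\alpha o_\rho$ from $\beta o_\rho$ if and only if it separates $\alpha o$ from $\beta o$. The Crofton formula gives (1).

Straighten a triangulation of $\Sigma$ with a single vertex, placing the vertex at $o_\rho$. By (1), the triangles have bounded diameter. They cover $\wS_\rho$, since they define a map of degree one. So the orbit is $C$-dense. A geodesic triangle has total curvature at least $-\pi$, whereas $\Sigma$ has total curvature at most $-4\pi$. So a triangle contains no ball of radius $\operatorname{diam}(\Sigma,\rho)$. Lemma \ref{thin} and the convexity of the distance give (2).

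Assertion (3) follows from (1) and the additivity of $D_\rho$, by passing to the limit for points at infinity. Assertion (4) follows from (1), by comparing $o$ with a point of the hyperbolic axis of $\gamma$.\cqfd

\begin{lemm}\label{base}
Let $(\rho_n)$ be a sequence of such metrics, $\Gamma'$ a noncyclic subgroup of $\Gamma$, and $z_n\in\wS_n$. If $d_n(z_n,\gamma z_n)$ is bounded for each $\gamma\in\Gamma'$, then $d_n(o_n,z_n)$ is bounded.
\end{lemm}

\dem We may assume that $z_n=\beta_no_n$ with $\beta_n\in\Gamma$. If the conclusion fails, extract so that $d_n(o_n,z_n)\to\infty$ and $\beta_n\to\xi\in\partial\Gamma$. Take $\gamma\in\Gamma'$ with $\gamma\xi\neq\xi$. The points $m(\beta_n,\gamma\beta_n)$ stay bounded, and so does $(\beta_n|\gamma\beta_n)_n$. This contradicts $d_n(o_n,z_n)\leqslant(\beta_n|\gamma\beta_n)_n+d_n(z_n,\gamma z_n)$.\cqfd

\section{Ultralimits of sequences of nonpositively curved metrics.}\label{ultra}

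Let $(\rho_n)$ be a sequence of subharmonic metrics on $\Sigma$. After extraction, the underlying unmarked Riemann surfaces converge to a stable nodal surface $Z$. Concretely, let $U$ be a component of $Z-\{\text{nodes}\}$, with universal cover the unit disc $\DD$. There are conformal identifications $\wS_n=\DD$ and embeddings $f_n:U^{T_n}\to\Sigma$, with $T_n\to\infty$, whose lifts converge to the identity of $\DD$ smoothly on compact sets. The images of the different components are disjoint. For fixed $T$, the complement of the union of the $f_n(U^T)$ consists of essential annuli. We write $\rho_n=e^{u_n}|dz|$ on $\DD$.

\begin{defi}
The sequence $(\rho_n)$ degenerates to the metric part $(W,\rho)$ if, for some choice of the above data, $W$ is identified with a union of components of $Z-\{\text{nodes}\}$ in such a way that:

$\bullet$~ on each component of $W$, the $f_n$ are isotopic to the inclusion, and $u_n$ converges in $L^1_{loc}$ to the logarithm $u$ of the density of $\rho$;

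$\bullet$~ on the other components, $u_n\to-\infty$ locally uniformly.
\end{defi}

These convergences can be read in any converging holomorphic charts.

\begin{prop}\label{degen}
Assume that $\ell_n\to\ell$.

(1) A subsequence of $(\rho_n)$ degenerates to a metric part.

(2) If $(\rho_n)$ degenerates to $(W,\rho)$, then $\ell=\ell_{W,\rho}+i(\lambda,\cdot)$ for a unique measured lamination $\lambda$ disjoint from $W$.

(3) If moreover the $\rho_n$ are smooth and negatively curved, then $\Area(\rho_n)\to\Area(W,\rho)$, and $X(W,\rho,\lambda)$ embeds isometrically and equivariantly in $Y=\lim_\omega(\wS_n,o_n)$, for every $\omega$.
\end{prop}

Here $X(\emptyset,\rho,0)$ is a point. By Lemma \ref{smooth}, we may replace each $\rho_n$ by a smooth negatively curved metric so close to it that neither the limit $\ell$ nor the degeneration changes. So we assume that the $\rho_n$ are smooth and negatively curved. Their diameters are bounded by Lemma \ref{coarse}, and their areas by \eqref{kin}.

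\subsection{The metric part.}

By the area bound and the mean value inequality, the $u_n$ are locally uniformly bounded above. After extraction, on each component $U$, either $u_n\to-\infty$ locally uniformly, or $u_n\to u$ in $L^1_{loc}$. Let $W$ be the union of the components of the second type. On such a component, $e^{2u_n}\to e^{2u}$ in $L^1_{loc}$, and $\rho=e^u|dz|$ descends to a subharmonic metric of finite area on $U$. Let $d$ be its distance on $\DD$.

We identify $U^T$ with $f_n(U^T)$, and $\wU^T$ with the corresponding subset of $\wS_n$. By Theorem \ref{res}, each point of $\DD$ has a neighbourhood on which $d_n\to d$ uniformly, and $\limsup d_n\leqslant d$ everywhere. Cutting a path into a bounded number of short subpaths and using cocompactness, we obtain the following, for fixed $T$ and $L$.

\medskip\noindent
$(*)$~ A path in $\wU^T$ of $\rho_n$-length $L_n\leqslant L$ has bounded hyperbolic diameter in $\wU$, and its endpoints are at $d$-distance at most $L_n+o(1)$.

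\medskip
An annulus embedded in $(\Sigma,\rho_n)$ has width at most twice the diameter of the surface. By $(*)$, the annuli $\{0\leqslant t\leqslant T\}$ of $U$ have bounded widths. By Lemma \ref{cusp}, $U$ has finite diameter.

Let $a$ be a simple closed curve in $U$, essential or peripheral. A compact annulus around $a$ has $\rho_n$-width at least some $c>0$ for large $n$. So $i(f_n(a),\gamma_0)\leqslant\ell_n(\gamma_0)/c$, and the curves $f_n(a)$ lie in finitely many isotopy classes. Apply this to the peripheral curves and to a finite filling system of $U$. The stabilizer of a filling system in the mapping class group of $U$ is finite. So, after extraction, the $f_n$ are all isotopic. This makes $(W,\rho)$ a metric part and proves (1). From now on $(\rho_n)$ degenerates to $(W,\rho)$. We choose the identifications $\wS_n=\DD$ so that $\wU^T\subset\wS_n$ is stabilized by a fixed subgroup $\Gamma_{\wU}$, equivariantly.

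\begin{lemm}\label{area}
Let $E_n^T=\Sigma-\bigcup_{U\subset W}f_n(U^T)$. Then $\lim_{T\to\infty}\limsup_n\Area_{\rho_n}(E_n^T)=0$. Hence $\Area(\rho_n)\to\Area(W,\rho)$.
\end{lemm}

\dem The set $E_n^T$ consists of the $f_n(U^T)$ with $U\not\subset W$, whose areas tend to $0$, and of boundedly many annuli. Given $\varepsilon\in\,]0,1[$, the boundary curves of these annuli have length at most $\varepsilon$ if $T$, and then $n$, are large. Such an annulus, of area $A$, is crossed by an arc of length at most $C$. Cut along this arc and take $N=\lceil1/\varepsilon\rceil$ consecutive copies in $\wS_n$. We get a disc of area $NA$ and bounded perimeter. The Euclidean isoperimetric inequality holds in nonpositive curvature, so $A\leqslant C\varepsilon$.\cqfd

\subsection{The surface pieces.}

\begin{lemm}\label{dist}
On each component of $W$, we have $d_n\to d$ locally uniformly on $\DD\times\DD$. Hence $x\mapsto[x]$ extends to a $\Gamma_{\wU}$-equivariant isometric embedding $X_{\wU}\to Y$. The image of $\DD$ is open in $Y$.
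\end{lemm}

\dem Let $x,y$ be interior to $\wU^T$, with $T\geqslant1$. Each line $b_p^T$ cuts off a half-plane $B_{p,n}^T$ from $\wS_n$. Follow the geodesic $[x,y]$ of $\wS_n$. Whenever it hits one of these lines, jump to its last point on that line. The remaining subsegments lie in $\wU^T$. Those which join two distinct lines cross a strip $\{0\leqslant t\leqslant1\}$, so they have a definite length. Hence the number of jumps is at most some $N$ independent of $T$, for large $n$. By $(*)$, we get $d(x,y)\leqslant\liminf d_n(x,y)+2N\eta(T)$. Letting $T\to\infty$ gives pointwise convergence. It is locally uniform because $d_n\to d$ uniformly near each point.

By Lemma \ref{base}, $d_n(o_n,x)$ is bounded, so $[x]\in Y$. Small $d_n$-balls about $x$ stay in a fixed compact subset of $\DD$, which gives the openness.\cqfd

We embed all the surface pieces in $Y$ by translating one lift of each component. They are complete length spaces, hence convex in $Y$.

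On $b_p^T$, the displacement $d(z,\gamma_pz)$ lies between some $c_T>0$ and $2\pi M(T)$. The same holds for $d_n$ up to $o(1)$, uniformly in $p$ and $z$. Since displacement functions are convex, we have the following for large $n$.

\medskip\noindent
$(**)$~ A geodesic segment of $\wS_n$ whose endpoints are moved by at most $c_T/2$ under $\gamma_p$ does not meet $b_p^T$.

\medskip
For a cusp point $p$ of $X_{\wU}$, let $Y_p=\{y\in Y:p\in[x,y]\text{ for all }x\in X_{\wU}\}$. This set is closed and star-shaped about $p$.

\begin{lemm}\label{cut}
Let $y=[y_n]\in Y$. If, for every $T$, we have $y_n\in B^T_{p,n}$ for $\omega$-almost all $n$, then $y\in Y_p$.
\end{lemm}

\dem Local geodesics of $Y$ are geodesics. So it suffices to show that $p\in[x,y]$ for $x\in\DD$ close to $p$. We may thus assume that $x$ lies in the horoball of $p$ and that $d(x,\gamma_px)<c_0/2$. Take $T$ larger than the level of $x$, with $2\pi M(T)<c_0/2$. Let $z_n$ be the first point of $[x,y_n]$ on $b_p^T$. By $(**)$, the segment $[x,z_n]$ misses $b_p^0$, so it lies in $\wU^T$. By $(*)$, the points $z_n$ converge along $\omega$ to a point of $b_p^T\subset\DD$. This point lies on $[x,y]$ and is within $\eta(T)$ of $p$. Let $T\to\infty$.\cqfd

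In particular, $Y_p$ contains all the surface pieces on the far side of the boundary line $p$.

Let $Y_0$ be the union, over all frames $\I$, of the ultralimits of the polygons $P_n(\I)$. By Lemma \ref{poly}, it is a nonempty, convex, $\Gamma$-invariant subset of $Y$.

\begin{lemm}
Every cusp point belongs to $Y_0$.
\end{lemm}

\dem For large $n$, the convex set of points moved by at most $c_T/2$ under $\gamma_p$ misses $b_p^T$. It contains $b_p^{T'}$ for a large $T'$, so it lies in $B_{p,n}^T$. It also contains the axis of $\gamma_p$. Thus $B^T_{p,n}$ contains the half-plane on the far side of this axis. Take a linked pair with its four endpoints on that side. Its crossing points define a point $y\in Y_0\cap Y_p$. In the same way, take $y'\in Y_0\cap Y_{p'}$ for another cusp point $p'$ of the same piece. The path through $y,p,p',y'$ is a local geodesic, so $p\in[y,y']\subset Y_0$.\cqfd

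\subsection{The tree pieces.}

\begin{lemm}\label{small}
The pointwise stabilizer in $\Gamma$ of two distinct points of $Y_0$ is cyclic.
\end{lemm}

\dem Write the points as $[x_n]$ and $[y_n]$, with $x_n,y_n\in P_n(\I)$. Let $\nu_n$ be the restriction of $\mu_n$ to the geodesics meeting $[x_n,y_n]$. It has mass $d_n(x_n,y_n)$ and is carried by the compact set $K(\I)$. So $\nu=\lim_\omega\nu_n$ is a nonzero finite measure. By the Crofton formula, the total variation of $\gamma_*\nu_n-\nu_n$ is at most $d_n(x_n,\gamma x_n)+d_n(y_n,\gamma y_n)$. Hence the stabilizer preserves $\nu$. But the only recurrent point of an element $\gamma\neq1$ in $\G$ is its axis. So all the nontrivial elements of the stabilizer have the same axis, which carries $\nu$.\cqfd

\begin{lemm}\label{tripod}
Let $\wV$ be a lift of a component of $\Sigma-W$. Any three cusp points corresponding to boundary lines of $\wV$ span a tripod in $Y$. If $W=\emptyset$, the same holds for any three points of $Y_0$.
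\end{lemm}

\dem Represent the three points by the vertices of triangles $\Delta_n\subset P_n(\I)$. Let $N_n^T$ be the component of the preimage of $E_n^T$ corresponding to $\wV$. We claim that, for every $T$, we have $\Delta_n\subset N_n^T$ for $\omega$-almost all $n$. This is trivial if $W=\emptyset$.

Otherwise, fix $T'>T$ with $2\pi M(T')<c_T/2$. Each of the three cusp points is a limit of points of $\DD$ of level larger than $T'+1$. These lie in $N_n^{T'}$, at a definite distance from its complement. So the vertices of $\Delta_n$ lie in $N_n^{T'}$. A side can leave $N_n^{T'}$ only along a subsegment with both endpoints on one line $b_p^{T'}$. By $(**)$, this subsegment does not reach $b_p^T$. So the sides lie in $N_n^T$. As the complementary components of $N_n^T$ are unbounded, the filled triangle lies in it too.

By Lemmas \ref{poly}(2) and \ref{area}, we get $\lim_\omega\Area(\Delta_n)=0$. A ball of radius $r$ in $\wS_n$ has area at least $\pi r^2$. By Lemma \ref{thin}, the three limiting sides have a common point.\cqfd

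\noindent{\bf End of the proof of Proposition \ref{degen}.} If $W=\emptyset$, then $Y_0$ is an $\RR$-tree. By Lemma \ref{small} and Theorem \ref{skora}, it contains a fixed point or the tree dual to a measured lamination. If $W=\Sigma$, Lemma \ref{dist} gives the embedding.

In the other cases, let $T_{\wV}\subset Y_0$ be the union of the segments joining the cusp points which correspond to the boundary lines of $\wV$. By Lemma \ref{tripod}, it is convex and is an $\RR$-tree. If $V$ is an annulus, it is an interval. Otherwise, by Lemma \ref{small} and Theorem \ref{skora}, the stabilizer of $\wV$ preserves a subtree $T^0$ which is a point or is dual to a measured lamination without peripheral leaves. Each $\gamma_p$ has a unique fixed point $q_p$ in $T^0$. The segment $[p,q_p]$ is fixed by $\gamma_p$, so it meets $T^0$ only at $q_p$. By Lemma \ref{small}, two such segments do not overlap. So $T_{\wV}$ is obtained by attaching these segments to $T^0$. We take their lengths, and the lengths of the intervals of the annuli, as the weights of the boundary curves. This defines a lamination $\lambda$ for which $T_{\wV}$ is the tree piece $X_{\wV}$.

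We have an equivariant map from the glued space to $Y$, isometric on each piece. A shortest path in the glued space is a concatenation of nondegenerate segments in successive pieces. Of two consecutive segments, one lies in a surface piece and ends at a cusp point $p$ of that piece. The other starts at $p$ and lies in $Y_p$: indeed $Y_p$ contains the other surface pieces on its side, and the adjacent tree piece since it is star-shaped. So the image of the path is a local geodesic, hence a geodesic. The map is therefore isometric, and it extends to the completion.

Finally, by Lemma \ref{coarse}(4), the stable length function of $Y$ is $\ell$. So \eqref{sum} gives $\ell=\ell_{W,\rho}+i(\lambda,\cdot)$. This determines $\lambda$, independently of $\omega$.\cqfd

\section{Construction of degenerating sequences.}\label{constr}

We first realize the metric parts with $\lambda=0$. We then create $\lambda$ by Dehn twists along short curves.

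\begin{lemm}\label{zero}
For every metric part $(W,\rho)$, there is a sequence $(\rho_n)$ degenerating to it with $\ell_n\to\ell_{W,\rho}$. If $(W,\rho)$ is defined by an element of finite area of $\overline\Hc$, we can take $\rho_n\in\Flat(\Hc)$.
\end{lemm}

\dem If $W=\emptyset$, scale a fixed metric down to $0$. If $W=\Sigma$, take a constant sequence, or a sequence of $\Hc$ converging to the given differential. Assume that we are in neither case.

We will use a holomorphic family $(Z_\tau)$ of stable curves over a disc, smooth for $\tau\neq0$, with an equation $zw=\tau^a$ near each node of $Z_0$. A section of $\omega^k$ over the family is written $F(z,w,\tau)(dz/z)^k$ near a node, with $F$ holomorphic. We restrict to $\tau>0$. We mark the surfaces $Z_\tau$ by a trivialization of the family away from the nodes, extended to the collars so as to preserve the arcs $\{z>0,\,w>0\}$. Call the part of such an arc where $|z|,|w|\leqslant e^{-T}$ its {\it $T$-core}.

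\medskip
{\it Algebraic case.} By the curve selection lemma, the given element $(Z_0,q_0)$ of $\overline\Hc$ is the centre of such a family $(Z_\tau,q_\tau)$, with $q_\tau\in\Hc$ for $\tau\neq0$. Let $\rho_n=|q_{\tau_n}|^{1/k}$, with $\tau_n\to0$. Away from the nodes, $\rho_n$ converges locally uniformly to $|q_0|^{1/k}$. Since $q_0$ has finite area, $F$ vanishes at each node. So $|F|\leqslant C(|z|+|w|+|\tau|)\leqslant C\max(|z|,|w|)^\beta$ for some $\beta>0$. Hence the $T$-cores have length at most $Ce^{-\beta T/k}$.

\medskip
{\it General case.} Pinch the boundary curves of $W$, and put any complex structure on the other components. Let $Z_\tau$ be obtained from this stable curve by plumbing with $zw=\tau$, and let $\tau_n=e^{-2n}$. Then $Z_{\tau_n}$ contains $W^n=\bigcup U^n$ conformally, and the levels $\{t=n\}$ are the middle circles of the collars.

By the Riemann-Roch theorem, $\omega_{Z_0}^2$ has a section which is nonzero at every node. It extends to a section $Q_\tau$ over the family, since the spaces $H^0(\omega^2)$ form a vector bundle. The metric $\sigma_n=|Q_{\tau_n}|^{1/2}$ is subharmonic. It is at most $C|dz/z|$ on the collars, and at least $c|dz/z|$ within distance $1$, in the coordinate $t$, of their middle circles. Put $\varepsilon_n=M(n-1)/c$. Since $M$ is nonincreasing and integrable, we have $n\varepsilon_n\to0$. Define
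$$\rho_n=\max(\rho,\varepsilon_n\sigma_n)\ \text{ on }W^n,\qquad\rho_n=\varepsilon_n\sigma_n\ \text{ elsewhere.}$$
The two formulas agree near the middle circles, so $\rho_n$ is subharmonic. The $T$-cores have length at most $2\eta(T)+Cn\varepsilon_n$.

\medskip
In both cases $(\rho_n)$ degenerates to $(W,\rho)$. Moreover, a fixed compact path away from the nodes has a $\rho_n$-length tending to its $\rho$-length if it is in $W$, and to $0$ otherwise. Let $x$ be a point in a lift of $W$, and $\gamma\in\Gamma$. In $X(W,\rho,0)$, a shortest path from $x$ to $\gamma x$ crosses finitely many surface pieces. Deep horoballs have small diameter. So, at an arbitrarily small cost, we can make the path reach and leave each cusp point along any prescribed lift of the arc $\{z>0\}$. Truncate these arcs at a large level $T$, and connect the successive portions by $T$-cores and by fixed paths in the other components. This shows that $\limsup d_n(x,\gamma x)\leqslant d(x,\gamma x)$. Applied to the powers of $\gamma$, it gives $\limsup\ell_n\leqslant\ell_{W,\rho}$. By Proposition \ref{degen}(2), every accumulation value of $(\ell_n)$ is at least $\ell_{W,\rho}$.\cqfd

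\begin{prop}\label{real}
For every $(W,\rho)$ and every $\lambda$ disjoint from $W$, there is a sequence degenerating to $(W,\rho)$ whose length functions converge to $\ell_{W,\rho}+i(\lambda,\cdot)$. It can be taken smooth and negatively curved. If $(W,\rho)$ is defined by an element of finite area of $\overline\Hc$, it can instead be taken in $\Flat(\Hc)$.
\end{prop}

\dem Start with the sequence of Lemma \ref{zero}. Consider the sequences obtained from it by extracting and by pulling back under mapping classes supported outside $W$. They all degenerate to $(W,\rho)$. Let $\Lambda$ be the set of $\lambda$ for which one of them has limiting length function $\ell_{W,\rho}+i(\lambda,\cdot)$. It contains $0$, and it is closed by a diagonal argument.

Let $\lambda\in\Lambda$ be obtained from a sequence $(\rho_n)$ with limit $\ell$. Let $c$ be a simple closed curve disjoint from $W$ with $i(\lambda,c)=0$, and let $t>0$. We claim that $\lambda+tc\in\Lambda$. Note that $\ell_n(c)\to0$. Let $\phi$ be the Dehn twist along $c$. For fixed $n$, the length $\ell_n(\phi^N\gamma_0)$ tends to infinity with $N$, since the curves $\phi^N\gamma_0$ are distinct. It changes by at most $i(c,\gamma_0)\ell_n(c)$ at each step. So we can choose $N_n$ such that
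$$\ell_n(\phi^{N_n}\gamma_0)\longrightarrow\ell(\gamma_0)+t\,i(c,\gamma_0).$$
The functions $\ell_n\circ\phi^{N_n}$ are bounded on $\gamma_0$, so they converge after extraction. By Proposition \ref{degen}, the limit is $\ell_{W,\rho}+i(\lambda',\cdot)$ for some $\lambda'\in\Lambda$. It agrees with $\ell$ on $c$ and on all the curves disjoint from $c$. So $\lambda'$ and $\lambda$ differ only by the weight of $c$. Evaluating on $\gamma_0$ gives $\lambda'=\lambda+tc$.

Thus $\Lambda$ contains all the weighted multicurves disjoint from $W$, and these are dense among the measured laminations disjoint from $W$. Lemma \ref{smooth} gives the smooth version.\cqfd

By Propositions \ref{real} and \ref{degen}, every mixed structure is a closed convex invariant subset of an ultralimit of smooth negatively curved surfaces. So it is $\CAT(0)$ and $C\ell_X(\gamma_0)$-hyperbolic, and $\ell_X$ is given by \eqref{sum}.

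\section{Rigidity of mixed structures.}\label{rigid}

\begin{theo}\label{rig}
Two mixed structures with the same length function are equivariantly isometric.
\end{theo}

We begin with the underlying subsurface.

\begin{lemm}\label{supp}
The function $\ell_X$ of $X=X(W,\rho,\lambda)$ determines $W$.
\end{lemm}

\dem Consider the connected essential subsurfaces $S$ with $\chi(S)<0$ such that $\ell_X$ vanishes on $\partial S$, and has a positive lower bound on the nontrivial nonperipheral elements of $\pi_1S$. The components of $W$ have this property, because $\Gamma_{\wU}$ acts properly and cocompactly on $\wU^T$ and distinct horoballs are a definite distance apart.

Conversely, let $S$ be such a subsurface. A curve which cannot be homotoped off $W$ has positive length. So, up to isotopy, $S$ either contains a component $U$ of $W$ or is disjoint from $W$. In the first case $S=U$, since otherwise a boundary curve of $U$ would be nonperipheral in $S$. In the second case $\ell_X=i(\lambda,\cdot)$ on $\pi_1S$, and $\lambda$ does not cross $\partial S$. Then $S$ contains nonperipheral curves of arbitrarily small length: close up long segments of a nonperipheral leaf, or take any curve if there is no such leaf. So this case does not occur.\cqfd

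Fix $X=X(W,\rho,\lambda)$ with $W\neq\emptyset$, and a smooth sequence $(\rho_n)$ given by Proposition \ref{real}. The currents $\mu_n$ converge to the current $\mu$ such that $i(\mu,\cdot)=\ell_X$. We first describe $\mu$ in terms of the geometry of the surface pieces.

\subsection{Geodesics of a surface piece.}

Fix a piece $X_{\wU}$, and identify $\wU$ and each $\wS_n$ with $\DD$ as in Section \ref{ultra}. We say that points $x_n\in\wS_n$ {\it converge} to $x\in X_{\wU}$ if $[x_n]=x$ in $Y$ for every $\omega$. For $x\in\DD$, this is the usual convergence. Geodesics converge pointwise.

\begin{lemm}\label{angle}
Let $x\in\DD$ be regular. There is a map $\varphi:X_{\wU}-\{x\}\to\RR/2\pi\ZZ$, called the direction, with $\angle_x(y,z)=|\varphi(y)-\varphi(z)|$ and with the following property. If $x_n\to x$, one can choose origins on the oriented circles of directions at $x_n$ so that the direction of $[x_n,y_n]$ tends to $\varphi(y)$ whenever $y_n\to y\neq x$.
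\end{lemm}

\dem Let $y_n\to y$ and $z_n\to z$. Consider the triangle formed by $x_n$ and by the points at distance $r$ from it on $[x_n,y_n]$ and $[x_n,z_n]$. Each of its angles is at most the comparison angle. By the Gauss-Bonnet formula, the three differences add up to at most the absolute curvature of the ball $B_n(x_n,r)$. Since $\Delta u_n\to\Delta u$ weakly and $x$ is not an atom, this curvature is arbitrarily small when $r$ is small and then $n$ is large. For fixed $r$, the comparison angles converge. So $\angle_{x_n}(y_n,z_n)\to\angle_x(y,z)$.

Take as origin the direction of a fixed point $y_0\neq x$. The limits of the directions along ultrafilters then define maps $\varphi$ satisfying the formula, and any two of these maps are equal or opposite. On a small circle about $x$ the convergence is uniform, so all these maps have degree $+1$ there. Hence they are equal.\cqfd

The next lemma is of the same nature as the results on alignment-preserving maps in \cite{DT}.

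\begin{lemm}\label{ends}
To each geodesic ray $R$ of $X_{\wU}$ is associated a point $e(R)$ of the limit set of $\Gamma_{\wU}$, equivariantly, with the following property. If $x_n\to R(0)$ and $\xi_n\in\partial\Gamma$, the rays $[x_n,\xi_n[$ of $\wS_n$ converge to $R$ if and only if $\xi_n\to e(R)$. Moreover, $e(R)=e(R')$ if and only if $R$ and $R'$ are asymptotic.
\end{lemm}

\dem Choose $\gamma_j\in\Gamma_{\wU}$ with $d(\gamma_jR(0),R(j))\leqslant C$. Here and below, $C$ does not depend on $i,j,n$. For fixed $i\geqslant j$ and large $n$, we have $(\gamma_i|\gamma_j)_n\geqslant j-C$. By Lemma \ref{coarse}(3), the point $m(\gamma_i,\gamma_j)$ is then at hyperbolic distance at least $j/C-C$ from $o$. So $\gamma_j$ converges to a point $e(R)\in\partial\Gamma$.

Suppose that $\xi_n\to e(R)$, and fix $j$. For large $n$ and $i$, the points $m(\gamma_j,\xi_n)$ and $m(\gamma_j,\gamma_i)$ are both uniformly close to $m(\gamma_j,e(R))$. So $(\gamma_j|\xi_n)_n\geqslant j-C$ for large $n$. By hyperbolicity, any ultralimit of the rays $[x_n,\xi_n[$ passes within $C$ of $R(j)$, for every $j$. By convexity, it is equal to $R$.

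Conversely, if the rays converge to $R$, then $(\gamma_j|\xi_n)_n\geqslant j-C$ for each $j$ and large $n$. So $m(\gamma_j,\xi_n)$ is far from $o$, and $\xi_n\to e(R)$. The last assertion follows, since rays of $\wS_n$ with the same endpoint stay within their initial distance of each other.\cqfd

A geodesic line of $X_{\wU}$ is {\it regular} if it lies in $\DD$, contains no singular point, and bounds no flat strip of positive width. By Lemma \ref{ends} and the flat strip theorem, such a line is determined by its pair of endpoints $g\in\G$. We denote the line by $L_g$, and we say that $g$ is regular.

\begin{lemm}\label{cont}
If $g$ is regular and $g_n\to g$ in $\G$, the geodesics $g_n$ of $\wS_n$, suitably parametrized, converge to $L_g$.
\end{lemm}

\dem The rays from $L_g(0)$ to the endpoints of $g_n$ converge to the two halves of $L_g$. By hyperbolicity, any ultralimit of the $g_n$ is a line of $Y$ at bounded distance from $L_g$. If it is not $L_g$, the two lines bound a flat strip in $Y$. The set $\DD$ is open in $Y$, and its frontier is the countable set of cusp points. The complement of a countable set in a strip is connected. So the strip lies in $X_{\wU}$, a contradiction.\cqfd

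The conclusion of this lemma fails for a line bounding a flat strip, so it can be used to characterize the regular geodesics. They therefore form a Borel set. The functions considered below are measurable, being pointwise limits of continuous ones.

\begin{lemm}\label{ae}
Let $x\in\DD$ be regular. For almost every $\varphi$, there is a unique line through $x$ with direction $\varphi$, and it is regular. Let $g(x,\varphi)\in\G$ be its pair of endpoints. If $x_n\to x$ and $\varphi_n\to\varphi$, the geodesic of $\wS_n$ through $x_n$ with direction $\varphi_n$ converges to this line, and its endpoints converge to $g(x,\varphi)$.
\end{lemm}

\dem Call a direction {\it branching} if it is the direction of two distinct points at the same distance from $x$. We claim that there are countably many such directions. Otherwise, there are $r,\varepsilon>0$ and uncountably many directions, each with two points $y,z$ at distance $r$ from $x$ such that $d(y,z)\geqslant\varepsilon$. By separability, we find three of them $\varphi_1<\varphi_2<\varphi_3$, in a short arc, whose points $y_1,y_2,y_3$ are pairwise within $\varepsilon/10$. In $\wS_n$, the ray from $x$ through an approximation of $z_2$ lies between the segments to the approximations of $y_1$ and $y_3$. So it meets the third side of their triangle. Comparing distances to $x$ gives $d(z_2,y_1)\leqslant\varepsilon/5$, which contradicts $d(z_2,y_2)\geqslant\varepsilon$.

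Call a direction {\it exceptional} if it is branching, or is the direction of a cusp point or of a singular point. There are countably many of them. Let $\varphi$ be nonexceptional. An ultralimit of rays from $x_n$ with directions $\varphi_n\to\varphi$ can leave $\DD$ only through a cusp point. So it stays in $\DD$, and it is the unique ray with direction $\varphi$. If $\varphi+\pi$ is also nonexceptional, the two rays form a line without singular points. Lemma \ref{ends} gives the convergence of the endpoints.

It remains to exclude flat strips. Fix $w>0$. Let $E$ be the set of $\varphi$ such that a ray from $x$ with direction $\varphi$ bounds a flat half-strip of width $w$, on its left say. Use polar coordinates $(r,\psi)$ in the Euclidean plane. For $\varphi\in E$, we get an isometric embedding $j_\varphi$ of the corresponding open Euclidean half-strip $S_\varphi$ into $X_{\wU}$. If $\psi$ is nonexceptional, $j_\varphi(r,\psi)$ is the unique point at distance $r$ from $x$ in the direction $\psi$. So the maps $j_\varphi$ agree on overlaps, and they define a locally isometric map on $\bigcup_{\varphi\in E}S_\varphi$.

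Suppose that $E$ has positive outer measure, and let $\varphi_0$ be a density point. For each $R>0$, this union contains the disc of radius $R$ centred at $(r,\varphi_0)$ when $r$ is large. A locally isometric map from a convex Euclidean set to a $\CAT(0)$ space is an isometric embedding. So $X_{\wU}$ contains arbitrarily large flat discs, contradicting its hyperbolicity.\cqfd

A pair $(g,h)$ is {\it transverse} if $g$ and $h$ are regular for the same surface piece, and $L_g$ and $L_h$ meet at a point $x(g,h)$ with an angle $\theta(g,h)\in\,]0,\pi[$. The two lines then have no other common point. By Lemmas \ref{angle} and \ref{ends}, the cyclic order of the directions of rays from a regular point is that of their endpoints. So a transverse pair is linked. Its crossing points in $\wS_n$ stay at bounded distance from $o_n$, by Lemma \ref{poly}. Hence, by Lemmas \ref{cont} and \ref{angle}, they converge to $x(g,h)$, and the angles converge to $\theta(g,h)$.

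\subsection{The limiting current.}

For a regular point $x$, let $\nu_x$ be the image of the Lebesgue measure of $\RR/\pi\ZZ$ under $\varphi\mapsto g(x,\varphi)$. Let $g\in\G$, and let $J$ be a component of $\partial\Gamma-g$. We say that $x$ {\it faces} $J$ if $\nu_x$ gives positive mass to the geodesics with both endpoints in $J$. By Lemma \ref{ae}, this implies that $x$ lies on the corresponding side of the geodesic $g'$ of $\wS_n$, for all $g'$ close to $g$ and all large $n$. Let $S(x,y)\subset\G$ be the open set of those $g$ for which $x$ and $y$ face different components. It depends only on $\nu_x$ and $\nu_y$.

\begin{lemm}\label{crofton}
If $x,y$ are regular points of the same piece, then $\mu(S(x,y))=d(x,y)$. If $g$ is regular, the restriction of $\mu$ to the geodesics transverse to $g$ is the image of $\frac12\sin\theta\,ds\,d\theta$ under the map which sends $(s,\theta)\in\RR\times\,]0,\pi[$ to the geodesic $h(s,\theta)$ crossing $L_g$ at $L_g(s)$ with angle $\theta$.
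\end{lemm}

\dem Let $\sigma=[x,y]$ in $X_{\wU}$, and $\sigma_n=[x,y]$ in $\wS_n$. For all but countably many $s$, the point $\sigma(s)$ is a regular point of $\DD$. Apply Lemma \ref{ae} at these points, with \eqref{crof} and dominated convergence. The restriction of $\mu_n$ to the geodesics meeting $\sigma_n$ converges to a measure $\nu\leqslant\mu$ of mass $d(x,y)$. It is the image of $\frac12\sin\theta\,ds\,d\theta$, and it is carried by regular lines crossing the interior of $\sigma$ at a nonzero angle.

We claim that every such line $L_h$ has $h\in S(x,y)$. We have $x\notin L_h$. The two rays from $x$ asymptotic to $L_h$ make an angle less than $\pi$, since otherwise they would form a line parallel to $L_h$. So there is an interval of directions $\varphi$ such that, for large $n$, the geodesic of $\wS_n$ through $x$ with direction $\varphi$ misses the geodesic $h$. For almost all these $\varphi$, the endpoints of $g(x,\varphi)$ are distinct from those of $h$, by Lemma \ref{ends}. So $x$ faces a component of $\partial\Gamma-h$, and likewise $y$ does. These components are different, since the geodesics $h$ of $\wS_n$ converge to $L_h$, and hence cross $\sigma_n$ for large $n$. This proves the claim.

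Conversely, a compact subset of $S(x,y)$ has a neighbourhood whose geodesics all meet $\sigma_n$ for large $n$. So $\mu(S(x,y))\leqslant d(x,y)$. Therefore $\nu$ is the restriction of $\mu$ to $S(x,y)$. The second assertion follows by taking $x$ and $y$ far apart on $L_g$.\cqfd

\begin{lemm}\label{pairs}
The restriction of $\mu\otimes\mu$ to the linked pairs is the sum, over all surface pieces, of the images of $\frac14\sin\theta\,dA(x)\,d\varphi\,d\theta$ under $(x,\varphi,\theta)\mapsto(g(x,\varphi),g(x,\varphi+\theta))$. In particular, almost every linked pair is transverse.
\end{lemm}

\dem In \eqref{kin}, restrict the crossing point to compact subsets of finitely many lifts $\wU$. These subsets are disjoint in $\wS_n$ for large $n$. Use Lemma \ref{ae} and the convergence $e^{2u_n}\to e^{2u}$ in $L^1_{loc}$ to pass to the limit. We find that the sum in the statement is at most $\mu\otimes\mu$. Both measures are $\Gamma$-invariant. Modulo $\Gamma$, their masses on the linked pairs are $\frac\pi2\Area(W,\rho)$ and $i(\mu,\mu)=\lim\frac\pi2\Area(\rho_n)$. These are equal by Proposition \ref{degen}(3).\cqfd

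\subsection{Comparison of two mixed structures.}

Let $X'$ have the same length function as $X$. By Lemma \ref{supp}, it has the form $X(W,\rho',\lambda')$. We use primes for the objects associated with $X'$. The two currents are equal. So almost every linked pair is transverse for both structures. The two pieces involved correspond to the same lift $\wU$, because the limit sets of distinct lifts share at most two points.

The following is Otal's argument \cite{Ota}, in an integrated form which requires no continuity.

\begin{lemm}\label{otal}
We have $\theta'(g,h)=\theta(g,h)$ for almost every linked pair.
\end{lemm}

\dem Let $\Omega$ be the set of pairs $(x,\varphi)$ modulo $\Gamma$, with $\varphi\in\RR/\pi\ZZ$ and with the finite measure $dA\,d\varphi$. This measure is invariant under the rotations $\varphi\mapsto\varphi+a$. For almost every $\theta$, put
$$F(\theta)=\int_\Omega\Big(\theta'\big(g(x,\varphi),g(x,\varphi+\theta)\big)-\theta\Big)\,dA\,d\varphi .$$
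This function is bounded. Since $\theta'(h,g)=\pi-\theta'(g,h)$, we have $F(\pi-\theta)=-F(\theta)$, so $\int_0^\pi F=0$.

Let $a,b,c>0$ with $a+b+c=\pi$. Let $g_1,g_2,g_3$ be the geodesics through $x$ with directions $\varphi,\varphi+a,\varphi+a+b$. For almost all parameters, they are pairwise transverse for $X'$. In $\wS_n'$ they are concurrent, or they bound a triangle whose interior angles are $\theta_n'(g_1,g_2)$, $\theta_n'(g_2,g_3)$ and $\theta_n'(g_3,g_1)$. In both cases these three angles add up to at most $\pi$. Passing to the limit and integrating over $\Omega$, we get $F(a)+F(b)+F(c)\leqslant0$ almost everywhere. Integration over the simplex gives $\int_0^\pi(\pi-\theta)F(\theta)\,d\theta\leqslant0$, that is,
\begin{equation}\label{sign}
\int_0^\pi(\theta-\tfrac\pi2)F(\theta)\,d\theta\geqslant0 .
\end{equation}

Let $\Psi$ be a primitive on $]0,\pi[$ of the strictly increasing function $\psi(\theta)=(\theta-\frac\pi2)/\sin\theta$. It is strictly convex, and $\Psi(\theta)\sin\theta$ is bounded. Apply Lemma \ref{pairs} to $X$ and to $X'$. On the linked pairs modulo $\Gamma$, the functions $\theta$ and $\theta'$ have the same distribution, which is proportional to $\sin\theta\,d\theta$. Hence
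$$\int\big(\Psi(\theta')-\Psi(\theta)-\psi(\theta)(\theta'-\theta)\big)\,d\mu\,d\mu=-\frac14\int_0^\pi(\theta-\tfrac\pi2)F(\theta)\,d\theta\leqslant0,$$
by \eqref{sign}. The integrand on the left is nonnegative, and it vanishes only where $\theta'=\theta$.\cqfd

\begin{lemm}\label{conc}
For almost every point $x$ of a surface piece of $X$, there is a regular point $x'$ of the corresponding piece of $X'$ such that $\nu'_{x'}=\nu_x$.
\end{lemm}

\dem Call $x$ {\it good} if almost every pair of lines through $x$ is transverse for $X'$, with the same angle. By Lemmas \ref{crofton}, \ref{pairs} and \ref{otal} and Fubini's theorem, $\mu$-almost every regular geodesic $g$ has the following properties. It is regular for $X'$. Almost every geodesic linked with $g$ is transverse to it for both structures, with the same angle. The point $L_g(s)$ is good for almost every $s$. Fix such a $g$, and orient $L_g$ and $L_g'$ in the same way.

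\medskip
{\it Step 1.} For almost every $(s,\theta)$, the line of $X'$ associated with $h(s,\theta)$ crosses $L_g'$ with angle $\theta$, at a parameter $s'(s,\theta)$. By Lemma \ref{crofton}, the map $(s,\theta)\mapsto(s',\theta)$ preserves $\sin\theta\,ds\,d\theta$. So, for almost every $\theta$, the map $s'(\cdot,\theta)$ preserves the Lebesgue measure.

This map is also nondecreasing. Indeed, suppose that $h(s,\theta)$ and $h(\bar s,\theta)$ are linked, with $s\neq\bar s$. In $\wS_n$ they form with $g$ a triangle whose sides are bounded, by Lemma \ref{poly}. Its base tends to $|s-\bar s|$, and its base angles tend to $\theta$ and $\pi-\theta$. The base angles of the comparison triangle are at least as large, so the law of sines forces the other sides to tend to infinity. This is a contradiction. So the two geodesics are disjoint in $\wS_n$ and in $\wS_n'$, and their order along $g$ is determined by their endpoints.

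It follows that $s'(s,\theta)=s+c(\theta)$ almost everywhere, for some function $c$.

\medskip
{\it Step 2.} We show that $c$ is essentially constant. Otherwise, there are $\theta_1<\theta_2$ with $c(\theta_1)\neq c(\theta_2)$ such that the following holds for almost every $s$. The lines $L_1(s)$ and $L_2(s)$ of $X'$ associated with $h(s,\theta_1)$ and $h(s,\theta_2)$ cross $L_g'$ at the parameters $s+c(\theta_1)$ and $s+c(\theta_2)$, with angles $\theta_1$ and $\theta_2$, and they cross each other with angle $\theta_2-\theta_1$. These three lines form a triangle with angles $\theta_1$, $\theta_2-\theta_1$ and $\pi-\theta_2$. By the flat triangle lemma \cite[II.2.9]{BH}, it is flat. So there are a Euclidean triangle $\Delta$ with base on the first coordinate axis, and isometric embeddings $j_s:\Delta+(s,0)\to X'_{\wU}$ onto these triangles, which agree with $L_g'$ on the bases.

Suppose that the bases of $\Delta+(s,0)$ and $\Delta+(\bar s,0)$ overlap. After exchanging $s$ and $\bar s$ if necessary, $L_1(\bar s)$ crosses the base of the first triangle, and $L_2(s)$ crosses the base of the second. In $\wS_n'$, the geodesic $h(\bar s,\theta_1)$ enters the first triangle through its base, and it misses $h(s,\theta_1)$ by Step 1. So it leaves through the side carried by $h(s,\theta_2)$. Symmetrically, this crossing point lies on a side of the second triangle. In the limit, we get a point on the boundary of both flat triangles. With the common part of the bases, it spans a triangle contained in both, whose base angles are $\theta_1$ and $\pi-\theta_2$. Hence $j_s$ and $j_{\bar s}$ agree on the three vertices of the intersection of their domains, and so on the whole intersection.

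The maps $j_s$ thus define a locally isometric map of an open Euclidean strip. It is an isometric embedding, and its image is bounded by $L_g'$. This contradicts the regularity of $L_g'$.

\medskip
So, for almost every $s$, the measure $\nu_x$ at $x=L_g(s)$ equals $\nu'_{x'}$ at $x'=L_g'(s+c)$. By Lemmas \ref{crofton} and \ref{pairs}, this accounts for almost every $x$.\cqfd

\noindent{\bf Proof of Theorem \ref{rig}.} Fix a lift $\wU$. Relate a regular point $x$ of $X_{\wU}$ to a regular point $x'$ of $X'_{\wU}$ when $\nu_x=\nu'_{x'}$. This relation is $\Gamma_{\wU}$-equivariant. By Lemma \ref{conc} and by symmetry, its domain and its range are dense. If $x,y$ are related to $x',y'$, Lemma \ref{crofton} gives
$$d(x,y)=\mu(S(x,y))=\mu(S'(x',y'))=d'(x',y').$$
So the relation extends to an equivariant isometry $X_{\wU}\to X'_{\wU}$. It matches the cusp points, which are the fixed points of the peripheral elements. Hence $\ell_{W,\rho}=\ell_{W,\rho'}$, and \eqref{sum} gives $\lambda=\lambda'$. When $W=\emptyset$, this last equality is immediate. So $X$ and $X'$ are the same gluing of the same pieces.\cqfd

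\section{The space of mixed structures.}\label{final}

Let $\mathcal L\subset\RR^\Gamma$ be the closure of the set of length functions of smooth negatively curved metrics. By Propositions \ref{degen} and \ref{real} and Theorem \ref{rig}, the map $X\mapsto\ell_X$ is a bijection from $\Mix(\Sigma)$ onto $\mathcal L-\{0\}$. It remains to compare the topologies.

\begin{lemm}\label{min}
A convex, Lipschitz, $\Gamma$-invariant function $f$ on a mixed structure is constant.
\end{lemm}

\dem The action is cobounded, so $f$ is bounded. If $W=\Sigma$, every segment extends to a line, on which $f$ is constant. If $W=\emptyset$, the sublevel sets of $f$ in the dual tree are invariant subtrees, and this tree is minimal.

Otherwise, let $p$ be a cusp point and $z$ a point of a piece. Then $p$ lies on a segment joining two translates of $z$, so $f(p)\leqslant f(z)$. Thus $f$ is minimal at all the cusp points, and hence on the tree pieces. Let $x\in\wU$, and let $p$ be a cusp point of $X_{\wU}$. Geodesics are locally extendable in a surface \cite[II.5.12]{BH}. So $[p,x]$ extends beyond $x$ to a ray, or to a segment ending at a cusp point. As $f$ is convex and bounded, we get $f(x)\leqslant f(p)$ in both cases.\cqfd

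\noindent{\bf Proof of Theorem \ref{B}.} {\it Continuity.} The function $X\mapsto\ell_X(\gamma)$ is upper semicontinuous by the definition of the topology. In particular, $\ell_X(\gamma_0)$ is locally bounded. So the mixed structures near a given $X$ are $\delta$-hyperbolic for a common $\delta$. In a $\delta$-hyperbolic $\CAT(0)$ space, an isometry $\alpha$ satisfies $\ell(\alpha)\geqslant d(x,\alpha^2x)-d(x,\alpha x)-C\delta$ \cite[Ch.~9]{CDP}. Take $x\in X$ with $d(x,\gamma x)<\ell_X(\gamma)+\varepsilon$. Then $d(x,\gamma^{2j}x)-d(x,\gamma^jx)\geqslant j(\ell_X(\gamma)-\varepsilon)$. So every $X'$ close enough to $X$ satisfies $\ell_{X'}(\gamma)\geqslant\ell_X(\gamma)-\varepsilon-(C\delta+1)/j$. This proves lower semicontinuity.

\medskip
{\it Continuity of the inverse.} Let $\ell_{X_j}\to\ell_X$. It suffices to show that every subsequence has a further subsequence for which $X$ embeds equivariantly in an ultralimit of the $X_j$.

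Each $X_j$ is closed, convex and invariant in an ultralimit of smooth negatively curved surfaces. Let $z_j$ be the projection to $X_j$ of the base point of this ultralimit. By Lemma \ref{coarse}(4), $d(z_j,\gamma z_j)$ is bounded for each $\gamma$. Enumerate $\Gamma$, and also the countably many formal expressions built from elements of $\Gamma$ by the midpoint operation. Such an expression can be evaluated on the orbit of any point of a $\CAT(0)$ space, and this evaluation commutes with ultralimits. So we can choose a smooth negatively curved metric $\rho_j$ and a point $z_j'\in\wS_j$ such that the following quantities agree up to $1/j$ for $(X_j,z_j)$ and $(\wS_j,z_j')$: the translation lengths of the first $j$ elements, and the mutual distances of the first $j$ expressions.

By Lemma \ref{base}, $d_j(o_j,z_j')$ is bounded. Let $Z$ be the closed convex hull of the orbit of $[z_j']$ in $Y=\lim_\omega\wS_j$. By construction, $Z$ embeds equivariantly in $\lim_\omega(X_j,z_j)$. We may have extracted beforehand so that $(\rho_j)$ degenerates. Then $X\subset Y$, by Proposition \ref{degen} and Theorem \ref{rig}.

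By Lemma \ref{min}, the function $d(\cdot,Z)$ is constant on $X$. If it is zero, then $X\subset Z$. Otherwise, two points of $X$ and their projections to $Z$ form a quadrilateral whose four angles are at least $\pi/2$. It is a flat rectangle by \cite[II.2.11]{BH}. In both cases the projection $X\to Z$ is an equivariant isometric embedding, as required.

\medskip
The homeomorphism commutes with homotheties. So it identifies $\PP\Mix(\Sigma)$ with $\{\ell\in\mathcal L:\ell(\gamma_0)=1\}$, which is compact and metrizable. This set injects continuously into the projective space, which is Hausdorff. Finally, an equivariant isometry between two elements of $\NPC(\Sigma)$ descends to an isometry homotopic, hence isotopic, to the identity.\cqfd

\noindent{\bf Proof of Theorem \ref{A}.} Compactness and metrizability have just been proved. The density statements follow from the definition of $\mathcal L$, Lemma \ref{smooth} and Theorem \ref{B}. The mapping class group acts by precomposing the actions with automorphisms of $\Gamma$, which preserves the equivariant Gromov topology.

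Let $\mu_X$ be the current with $i(\mu_X,\cdot)=\ell_X$. It depends continuously on $X$. If $X\in\NPC(\Sigma)$, then $\ell_X$ is at least a positive multiple of the hyperbolic length. So $i(\mu_X,\alpha)>0$ for every nonzero measured lamination $\alpha$. If $X\notin\NPC(\Sigma)$, this fails for a boundary curve of $W$, or for $\alpha=\lambda$ when $W=\emptyset$. The space of projective measured laminations is compact, so $\NPC(\Sigma)$ is open.\cqfd

\noindent{\bf Proof of Theorem \ref{C}.} By Proposition \ref{real} and Theorem \ref{B}, the mixed structures in the statement lie in the closure of $\Flat(\Hc)$.

Conversely, let $X$ be the limit of metrics $\rho_n=|q_n|^{1/k}$ with $q_n\in\Hc$. After extraction, $(\rho_n)$ degenerates to a metric part $(W,\rho)$, with limiting nodal surface $Z$. By Proposition \ref{degen} and Theorem \ref{rig}, we have $X=X(W,\rho,\lambda)$ for some $\lambda$. The $q_n$ are locally uniformly bounded away from the nodes. Evaluation at sufficiently many smooth points is injective on $H^0(Z,\omega_Z^k)$, so the $q_n$ are bounded in the vector bundle. A subsequence converges to some $(Z,q)\in\overline\Hc$. Then $|q|^{1/k}$ equals $\rho$ on $W$ and vanishes on the other components. In particular, it has finite area.

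If $\Hc$ is the set of all nonzero $k$-differentials, then $\overline\Hc$ is the whole bundle. A holomorphic $k$-differential of finite area on $W$ has poles of order less than $k$ at the punctures. So its extension by zero is a section of $\omega_Z^k$, for any stable curve $Z$ obtained by pinching the boundary curves of $W$ and keeping the complex structure of $W$. This gives the last assertion.\cqfd

\end{document}
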